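\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\BDC}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\BDCrh}{\mathbf{D}^{\mathrm{b}}_{\mathrm{rh}}}
\newcommand{\RRc}{\RR\mbox{\scriptsize -}c}
\newcommand{\I}{\mathrm{I}}
\newcommand{\rmt}{\mathrm{t}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\DRt}{\mathrm{DR}^{\mathrm{t}}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rHom}{\mathbf{R}\mathrm{Hom}}
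\newcommand{\rhom}{\mathbf{R}\mathcal{H}om}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\MS}{\mathrm{SS}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\indlim}{\mathop{\text{``$\varinjlim$''}}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{{\Large Regularity Criteria for Arbitrary $\D$-Modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ito and Sakamoto proved the Kashiwara--Schapira regularity conjecture, which recognizes the regular complexes among the holonomic ones by their ind-sheaves of tempered solutions.
We extend the criterion to all bounded complexes of sheaves of $\D$-modules.
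The tempered de Rham complex of such a complex is a complex of ordinary sheaves if and only if the complex is regular holonomic, so that coherence and holonomicity become conclusions.
We also determine all complexes whose tempered de Rham complex is regular along a given subanalytic isotropic set, and we show that the tempered de Rham functor is conservative.
\end{abstract}

\section{Introduction}
Let $X$ be a complex manifold of dimension $n$.
We write $\I\CC_X$ for the category of ind-sheaves of M.\:Kashiwara and P.\:Schapira \cite{KS01}, and $\beta_X\dashv\alpha_X\dashv\iota_X$ for the functors which relate it to sheaves.
Every $\M\in\BDC(\D_X)$, coherent or not, has a de Rham complex and a tempered de Rham complex
$$\DR_X(\M)=\Omega_X\Lt_{\D_X}\M,\qquad
\DRt_X(\M)=\Omega^\rmt_X\Lt_{\beta_X\D_X}\beta_X\M .$$
Since $\alpha_X\DRt_X\simeq\DR_X$, there is a canonical morphism $\DRt_X(\M)\to\iota_X\DR_X(\M)$.
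It is an isomorphism when $\M$ is regular holonomic (\cite{Kas84}, \cite[Lem.\:7.4.11]{KS01}).

Kashiwara and Schapira defined a microlocal notion of regularity for ind-sheaves.
They conjectured that a holonomic module is regular as soon as its tempered solution complex is regular \cite[Conj.\:6.4]{KS03}.
A.\:R.\:Martins \cite{Mar} settled the case of curves, and Y.\:Ito and R.\:Sakamoto recently settled the general case.

\begin{theorem}[{\cite[Thm.\:1]{IS}}]\label{thmIS}
For $\M\in\BDC_{\rm hol}(\D_X)$, each of the following conditions is equivalent to the regularity of $\M$:
the object $\Sol^\rmt_X(\M)$ is regular;
it is regular along $\Char(\M)$ at all points of the zero section;
it maps isomorphically to $\iota_X\Sol_X(\M)$.
\end{theorem}

Our first main theorem removes the hypothesis on $\M$.
Its cohomology sheaves may be arbitrary $\D_X$-modules; we do not even assume that they are locally sums of coherent ones.

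\begin{maintheorem}\label{mainA}
For any $\M\in\BDC(\D_X)$, the following conditions are equivalent.
\begin{itemize}
\item[\rm(i)] $\M\in\BDCrh(\D_X)$.
\item[\rm(ii)] $\DRt_X(\M)$ is regular, its micro-support lies in a closed conic subanalytic isotropic set, and the cohomology stalks of $\DR_X(\M)$ are finite-dimensional.
\item[\rm(iii)] For each $x\in X$, $\DRt_X(\M)$ is regular at $(x;0)$ along some closed conic subanalytic isotropic set, and $\DR_X(\M)_x$ has finite-dimensional cohomology.
\item[\rm(iv)] The morphism $\DRt_X(\M)\to\iota_X\DR_X(\M)$ is an isomorphism.
\end{itemize}
\end{maintheorem}

For holonomic $\M$ the conditions of isotropy and finiteness are automatic, and $\Sol^\rmt_X(\M)\simeq\DRt_X(\mathbb{D}\M)[-n]$.
Hence Theorem \ref{mainA} contains Theorem \ref{thmIS}.
Beyond coherent modules one has to use $\DRt_X$: the same statement for $\Sol^\rmt_X$ is false (Example \ref{exSol}).

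The second main theorem also drops the finiteness of the stalks.

\begin{maintheorem}\label{mainB}
Let $\M\in\BDC(\D_X)$, let $x\in X$, and let $\Lambda\subset T^\ast X$ be a closed conic subanalytic isotropic set.
The following conditions are equivalent.
\begin{itemize}
\item[\rm(i)] $\DRt_X(\M)$ is regular along $\Lambda$ at $(x;0)$.
\item[\rm(ii)] There is an open neighborhood $B$ of $x$ such that each $H^j(\M)|_B$ is a sum of regular holonomic $\D_B$-submodules with characteristic varieties in $\Lambda$.
\end{itemize}
\end{maintheorem}

Here $\Lambda$ is only assumed to be $\RR_{>0}$-conic.
Both theorems rest on the next one, in which no constructibility is assumed.

\begin{maintheorem}\label{mainC}
Let $\M\in\BDC(\D_X)$, and assume that
$$\rhom(G,\DRt_X(\M))\to\rhom(G,\DR_X(\M))$$
is an isomorphism for all $G\in\BDC_{\RRc}(\CC_X)$.
Then, for all $x$ and $j$, every finitely generated $\D_{X,x}$-submodule of $H^j(\M)_x$ is regular holonomic.
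\end{maintheorem}

The proof of Theorem \ref{thmIS} in \cite{IS} uses the equality $\MS(\Sol^\rmt_X(\M))=\Char(\M)$ to see that a coherent complex without tempered solutions is zero.
This tool is not available for an arbitrary module, and $\DR_X$ does annihilate nonzero modules (Example \ref{exInf}).
We argue instead over the ring $\D_{X,x}$.
If Theorem \ref{mainC} failed, the lowest Tor functor of $\M_x$, taken modulo regular holonomic complexes, would be a nonzero left exact functor on right modules.
We obtain a contradiction by embedding a suitable right module into a module of tempered functions.
The embedding is given by a sufficiently generic solution.
It is analogous to Seidenberg's embedding theorem for differential fields \cite{Sei}.
Like the proof of that theorem in \cite{PPR}, it rests on the Cauchy--Kovalevskaya theorem, but here we also have to control the growth at a singular point.

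The plan is as follows.
Section \ref{sec2} collects facts on $\DRt_X$.
Generic solutions are constructed in Section \ref{sec3} (Proposition \ref{keyprop}), and Section \ref{sec4} deduces Theorem \ref{mainC} and the conservativity of $\DRt_X$.
Section \ref{sec5} contains the proofs of Theorems \ref{mainA} and \ref{mainB}.
Section \ref{sec6} gives applications, and examples which show that the hypotheses are needed.

\section{Preliminaries on Tempered de Rham Complexes}\label{sec2}
We often omit $\iota_X$ and the subscript $X$.
Recall that $\rhom=\alpha\,\bfR\mathcal{I}hom$ takes values in ordinary sheaves.
Let $J$ be the functor of \cite[\S\:3]{KS03}, and let $\Lambda$ be closed and conic.
By \cite[Def.\:4.9]{KS03} and \cite[Lem.\:2.2]{IS}, an object $F\in\BDC(\I\CC_X)$ is regular along $\Lambda$ at $(x;0)$ if and only if, on some neighborhood $V$ of $x$,
\begin{equation}\label{eqreg}
J(F|_V)\simeq\indlim_i J(F_i),\qquad F_i\in\bfD^{[a,b]}(\CC_V),\quad \MS(F_i)\subset\Lambda,
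\end{equation}
for a small filtrant system $(F_i)$.

We use the following known facts, in which $\M\in\BDC(\D_X)$ is arbitrary.
See \cite[\S\S\:5.6, 7.4]{KS01}, and also \cite{KS16} and \cite[\S\:5.2]{DK16}.
\begin{itemize}
\item[(F1)] $\DRt(\M)\in\BDC_{\I\RRc}(\I\CC_X)$, and the functors $H^k\DRt$ commute with filtrant inductive limits of modules.
\item[(F2)] For $G\in\BDC_{\RRc}(\CC_X)$ and $K\in\BDC(\beta\D_X^{\rm op})$ there is a functorial isomorphism
$\rhom(G,K)\Lt_{\D_X}\M\simeq\rhom(G,K\Lt_{\beta\D_X}\beta\M)$.
\item[(F3)] For a holomorphic map $f\colon Y\to X$ one has
$\DRt_Y(\mathrm{D}f^\ast\M)[\dim Y]\simeq f^!\DRt_X(\M)[n]$,
where $\mathrm{D}f^\ast\M=\D_{Y\to X}\Lt_{f^{-1}\D_X}f^{-1}\M$.
\item[(F4)] If $\cP\in\BDCrh(\D_X)$, then $\DRt(\cP)\simeq\DR(\cP)$, and the natural morphism
$\rhom_{\D_X}(\cP,\M)\to\rhom(\DR(\cP),\DRt(\M))$ is an isomorphism.
\end{itemize}
For $\M=\D_X$, the last assertion is Kashiwara's reconstruction theorem \cite{Kas84} for $\mathbb{D}\cP$.
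The general case follows from it by tensoring with $\M$ and using (F2).

\begin{definition}
An object $F\in\BDC(\I\CC_X)$ has the \emph{comparison property} if $\rhom(G,F)\to\rhom(G,\alpha F)$ is an isomorphism for all $G\in\BDC_{\RRc}(\CC_X)$.
We say that $\M\in\BDC(\D_X)$ has this property if $\DRt(\M)$ has it.
\end{definition}

This is a local property.
It defines a triangulated subcategory which contains all complexes of ordinary sheaves.
If $\M$ has it, then (F2) and (F4) read
\begin{align}
\rhom(G,\DR(\M))_x&\simeq\rhom(G,\Omega^\rmt_X)_x\Lt_{\D_{X,x}}\M_x,\label{eqtest}\\
\rhom_{\D_X}(\cP,\M)&\simeq\rhom(\DR(\cP),\DR(\M)).\label{eqhom}
\end{align}

\begin{lemma}\label{lempull}
If $\M$ has the comparison property, so does $\mathrm{D}f^\ast\M$ for any holomorphic map $f\colon Y\to X$.
\end{lemma}

\begin{proof}
Let $C$ be the cone of $\DRt(\M)\to\iota\DR(\M)$.
If $G\in\BDC_{\RRc}(\CC_Y)$ has compact support, then $\bfR f_!G$ is $\RR$-constructible, so $\rHom(G,f^!C)\simeq\rHom(\bfR f_!G,C)\simeq0$.
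Thus $\rhom(G,f^!C)\simeq0$ for all $\RR$-constructible $G$, and in particular $\alpha f^!C\simeq0$.
So $f^!C$ has the comparison property.
The same holds for $f^!\iota\DR(\M)\simeq\iota f^!\DR(\M)$, and we conclude by (F3).
\end{proof}

The next two lemmas follow the idea of \cite[\S\:3]{IS}, which is to use one triangulation for a whole inductive system.
Triangulations are subanalytic and locally finite, and $U(\sigma)$ denotes the open star of a simplex $\sigma$.

\begin{lemma}\label{lemtri}
Let $\cT$ be a triangulation of $X$, and let $(F_i)$ be a filtrant system of complexes of weakly $\cT$-constructible sheaves in a fixed finite range of degrees.
Then
$$\varinjlim_i\Hom(G,F_i)\simeq\Hom(G,\varinjlim_iF_i)$$
for every $G\in\BDC_{\RRc}(\CC_X)$ with compact support, where $\Hom$ is taken in the derived category.
In particular, $\indlim F_i$ has the comparison property.
\end{lemma}

\begin{proof}
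After refining $\cT$, the object $G$ lies in the triangulated category generated by the sheaves $\CC_{U(\sigma)}$.
On weakly $\cT$-constructible complexes, $\rHom(\CC_{U(\sigma)},\cdot)$ is the stalk at a point of $\sigma$ \cite[Prop.\:8.1.4]{KS90}, and stalks commute with inductive limits.
For the last assertion, note that the left-hand side is $\Hom(G,\indlim F_i)$ by \cite[\S\:3]{KS03}.
\end{proof}

\begin{lemma}\label{lemreg}
Let $\Lambda$ be closed, conic, subanalytic and isotropic, and let $F\in\BDC(\I\CC_X)$ be regular along $\Lambda$ at $(x;0)$.
Then, on a neighborhood of $x$, $F$ has the comparison property and $\MS(\alpha F)\subset\Lambda$.
In particular, $\alpha F$ is weakly $\RR$-constructible there.
\end{lemma}

\begin{proof}
Take $V$ and $(F_i)$ as in \eqref{eqreg}.
By \cite[Cor.\:8.3.22, Prop.\:8.4.1]{KS90}, all the $F_i$ are weakly constructible for one triangulation of $V$.
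Each $H^q(F)|_V\simeq\indlim H^q(F_i)$ has the comparison property by Lemma \ref{lemtri}, and hence so does $F|_V$.
Over $V$ we have $\MS(\alpha F)\subset\MS(F)\subset\Lambda$ by \cite[Prop.\:4.3, Eq.\:(4.1)]{KS03}.
\end{proof}

\begin{lemma}\label{lemretract}
If $F\in\BDC(\CC_X)$ and $\iota F\in\BDC_{\I\RRc}(\I\CC_X)$, then $F$ is $\RR$-constructible.
\end{lemma}

\begin{proof}
Let $K$ be compact and subanalytic.
As an ind-sheaf, $H^q(F)_K$ is an ind-limit of $\RR$-constructible sheaves.
Since it is a sheaf with compact support, its identity factors through one of them.
It is therefore a direct summand of an $\RR$-constructible sheaf.
\end{proof}

\section{Key Result for Theorem \ref{mainC}}\label{sec3}
We fix $x\in X$ and put $R=\D_{X,x}$.
This ring is noetherian and has finite global dimension.
We identify finitely generated $R$-modules with germs of coherent modules.
The \emph{dimension} of such a germ means that of its characteristic variety.

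Let $Y$ be a complex manifold of dimension $d$, let $o\in Y$, and let $E\subset Y$ be a hypersurface.
By a \emph{pair at $o$} we mean subanalytic open sets $U\subset U'\subset Y\setminus E$ such that $o\in\overline U$, and such that $o$ has a basis of neighborhoods whose intersections with $U'$ are connected.
In this section, ``tempered on $U$'' means that, near $o$, the growth is polynomial in the inverse of the distance to $Y\setminus U$; likewise for $U'$.

\begin{definition}
A \emph{test} at $x$ consists of a holomorphic germ $f\colon(Y,o)\to(X,x)$, a hypersurface $E\subset Y$ and a pair $U\subset U'$ at $o$, subject to the following condition.
For some coordinates $(z,w)\in\CC^d\times\CC^{n-d}$ at $x$, the map $z\circ f$ is a local biholomorphism outside $E$.
\end{definition}

For a test, $\D_{Y\to X}(\ast E)$ is a free left $\D_Y(\ast E)$-module with basis $(1\otimes\partial_w^\nu)_\nu$.
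For $Q\in R$ we write
$$1\otimes Q=\sum_\nu Q_\nu\,(1\otimes\partial_w^\nu),\qquad Q_\nu\in\D_Y(\ast E).$$
For $W=U,U'$ we define objects of $\BDC(R^{\rm op})$ by
\begin{align*}
T^\rmt_W&=\rhom(\CC_W,\Omega^\rmt_Y)_o\Lt_{\D_{Y,o}}\D_{Y\to X,o},\\
T_W&=\rhom(\CC_W,\Omega_Y)_o\Lt_{\D_{Y,o}}\D_{Y\to X,o}.
\end{align*}
An equation of $E$ acts invertibly on the cohomology of the first factors, so we may replace $\D_{Y\to X}$ by the flat module $\D_{Y\to X}(\ast E)$.
Therefore $T^\rmt_W$ and $T_W$ lie in $\bfD^{\geq0}$, and
$$A^\rmt_W:=H^0T^\rmt_W=\bigoplus_\nu\Omega^\rmt(W)_o\otimes\partial_w^\nu,\qquad
A_W:=H^0T_W=\bigoplus_\nu\Omega(W)_o\otimes\partial_w^\nu .$$
Here $\Omega(W)_o$ is the space of germs at $o$ of holomorphic $d$-forms on $W$, and $\Omega^\rmt(W)_o$ is the subspace of tempered ones.
By the identity theorem, all four modules are submodules of $A_U$.

\begin{proposition}\label{keyprop}
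Let $N\neq0$ be a finitely generated right $R$-module without nonzero regular holonomic submodules.
Then there are a nonzero submodule $N'\subset N$, a test at $x$ and an $R$-linear map
$$u\colon N'\to A^\rmt_U\cap A_{U'}\qquad\text{with}\qquad u^{-1}(A^\rmt_{U'})=0 .$$
\end{proposition}

The proof needs two lemmas, one for non-holonomic systems and one for irregular holonomic systems.
We state them for left modules.

\begin{lemma}\label{lemCK}
Let $Y$ be a neighborhood of $0\in\CC^d$ and $E=\{t=0\}$, where $t$ is a nonzero linear form.
Let $P_1,\dots,P_r$ be sections of $\D_Y(\ast E)$.
Assume that $\cL=\D_Y/\sum\D_YP_i$ has dimension $d+p$ at every point of $Y\setminus E$, where $p\geq1$.
Then there are a point $o\in E$, a pair $U\subset U'$ at $o$ and a holomorphic solution $v$ of $P_1v=\dots=P_rv=0$ on $U'$ with the following properties.
\begin{itemize}
\item[\rm(a)] $v$ is tempered on $U$.
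\item[\rm(b)] If $Q_1,\dots,Q_s\in\D_Y(\ast E)_o$ and all $Q_jv$ are tempered on $U'$, then $\cL/\sum\D_YQ_j$ has dimension $d+p$ at points of $Y\setminus E$ arbitrarily close to $o$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lemirr}
Let $\cV=\D_Y(\ast E)/\sum\D_Y(\ast E)P_i$ be a meromorphic connection with poles on a hypersurface $E$.
Assume that it is not regular on any neighborhood of $o$.
Then there are a germ $g\colon(Y_1,o_1)\to(Y,o)$ which is a local biholomorphism outside a hypersurface $E_1\supset g^{-1}(E)$, a pair $U\subset U'\subset Y_1\setminus E_1$ at $o_1$, and a holomorphic solution on $U'$ of the pulled back equations $P_iv=0$ which is tempered on $U$ but not on $U'$.
\end{lemma}

We first deduce the proposition from them.

\begin{proof}[Proof of Proposition \ref{keyprop}]
\emph{Step 1: choice of $N'$.}
Let $\mathfrak a\subset\SO_{X,x}$ be maximal among the annihilators of nonzero elements of $N$.
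It is a prime ideal; let $S$ be its zero set and $d=\dim S$.
Replace $N$ by the submodule generated by an element with annihilator $\mathfrak a$.
Then every element is killed by a power of $\mathfrak a$, so every nonzero submodule contains an element whose annihilator is exactly $\mathfrak a$.

Choose a nonzero submodule for which the pair (dimension, multiplicity) is lexicographically minimal.
The multiplicity is the sum of the multiplicities of the top-dimensional components of the characteristic variety.
Inside this submodule choose $m$ with annihilator $\mathfrak a$, and put $N'=mR$.
Let $n+p$ be its dimension.
All nonzero submodules of $N'$ have the same dimension and multiplicity, and hence
\begin{equation}\label{eqcrit}
\text{every proper quotient of $N'$ has dimension }<n+p .
\end{equation}
Let $\N=m\D_X$ be a coherent representative of $N'$ on a small neighborhood of $x$.
Its support is $S$.
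Since all nonzero submodules of $N'$ have dimension $n+p$, the Gabber--Kashiwara purity theorem (\cite[\S\:2.4]{Kas03}, \cite[App.\:IV]{Bjo93}) shows that $\Char(\N)$ has pure dimension $n+p$.
We have $d\geq1$, because coherent modules supported at a point are regular holonomic.

\emph{Step 2: the induced system.}
Choose coordinates $(z,w)$ such that $z\colon S\to\CC^d$ is finite.
Choose $h\notin\mathfrak a$ such that $S^\circ=S\setminus h^{-1}(0)$ is smooth and $z|_{S^\circ}$ is a local biholomorphism.
If $p=0$, we also arrange that $\Char(\N)=T^\ast_{S^\circ}X$ over $S^\circ$.
Consider any $f\colon Y\to S$ which induces a local biholomorphism $Y\setminus E\to S^\circ$ for a hypersurface $E$.
Let $P_1,\dots,P_r$ generate the annihilator of $m$ in $\D_X$, and put
$$\cV=\D_Y(\ast E)\Big/\sum_{i,\nu}P_{i,\nu}\D_Y(\ast E),\qquad\cL=\cV|_{Y\setminus E}.$$
Let $\omega$ be a section of a right $\D_Y(\ast E)$-module $\mathcal A$.
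Then $m\mapsto\omega\otimes1$ defines a morphism $f^{-1}\N\to\mathcal A\otimes_{\D_Y}\D_{Y\to X}$ if and only if $\omega P_{i,\nu}=0$ for all $i$ and $\nu$.
Outside $E$ every morphism has this form, because $m\mathfrak a=0$.
Thus $\cL$ corresponds locally to $\N$ under Kashiwara's equivalence, and it has dimension $d+p$ at every point.
In the same way, $\cL/\sum_\nu Q_\nu\D_Y$ corresponds to $\N/mQ\D_X$ for $Q\in R$.

Suppose that $f(o)=x$, that $U\subset U'$ is a pair at $o$, and that $\omega\in\Omega(U')_o$ solves the equations $\omega P_{i,\nu}=0$ and is tempered on $U$.
We then get a map
$$u\colon N'\to A^\rmt_U\cap A_{U'},\qquad u(mQ)=\sum_\nu\omega Q_\nu\otimes\partial_w^\nu .$$
It remains to choose these data.
By taking formal adjoints in local coordinates, we may apply the two lemmas to right modules and $d$-forms.

\emph{Step 3: the case $p\geq1$.}
Take a resolution of $S$ which dominates the blow-up of $x$.
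Let $Y$ be a small neighborhood of a general point of the divisor over $x$, and put $E=f^{-1}(x)$.
Take $o$, $U\subset U'$ and $\omega$ from Lemma \ref{lemCK}.
If $u(mQ)\in A^\rmt_{U'}$, then all $\omega Q_\nu$ are tempered on $U'$.
By (b), $\N/mQ\D_X$ has dimension $n+p$ at points arbitrarily close to $x$.
Hence $mQ=0$ by \eqref{eqcrit}.

\emph{Step 4: the case $p=0$.}
Now $N'$ is holonomic, simple by \eqref{eqcrit}, and not regular.
Let $f\colon Y\to S$ be a projective resolution which is an isomorphism over $S^\circ$, and put $E=f^{-1}(h^{-1}(0))$.
Then $\cV$ is a meromorphic connection, and $m\mapsto1\otimes1$ embeds the simple module $N'$ in the stalk of the zeroth direct image of $\cV$.
Projective direct images preserve regularity, so there is a point of $f^{-1}(x)$ near which $\cV$ is not regular.
Apply Lemma \ref{lemirr} at this point and replace $f$ by $f\circ g$.
We obtain $u$ with $u(m)\notin A^\rmt_{U'}$.
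Since $N'$ is simple, $u^{-1}(A^\rmt_{U'})=0$.
\end{proof}

We turn to the proofs of the lemmas.

\begin{proof}[Proof of Lemma \ref{lemCK}]
\emph{Step 1: free Cauchy data.}
Let $K$ be the field of fractions of $\SO_{Y,0}$.
We filter $L=K\langle\partial\rangle/\sum K\langle\partial\rangle P_i$ by the order.
The $K[\eta]$-module $\mathrm{gr}\,L$ has Krull dimension $p$, which is the dimension of the general fiber of $\Char(\cL)$.
A general $p$-dimensional space of constant vector fields gives a Noether normalization of it, and is not tangent to $E$.
Hence there are linear coordinates $y=(y',y'')$, with $y'=(y_1,\dots,y_p)$ and $y_1=t$, such that $\mathrm{gr}\,L$ is finite over $K[\eta']$.
For large $\ell$, the column $\mathbf m=(\partial^\alpha)_{|\alpha|\leq\ell}$ of elements of $L$ therefore satisfies
\begin{equation}\label{eqCK}
\partial_j\mathbf m=\Big(\sum_{i\leq p}A_{ji}\partial_i+B_j\Big)\mathbf m\qquad(p<j\leq d)
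\end{equation}
with matrices $A_{ji},B_j$ over $K$.

The module $L$ is finitely generated over the Ore domain $\Delta=K\langle\partial'\rangle$.
It is not a torsion module, since its Hilbert polynomial has degree $p$.
Take a nonzero linear map from $L$ to the skew field of fractions of $\Delta$, and clear denominators on the right.
This gives a nonzero $\Delta$-linear map $\lambda\colon L\to\Delta$.
Put $\lambda_\gamma=\lambda(\partial''^\gamma)$.

By \eqref{eqCK}, every $\lambda_\gamma$ is obtained from $\lambda(\mathbf m)$, $A_{ji}$ and $B_j$ by sums, products and differentiations.
So there is a holomorphic multiple $q\neq0$ of $t$, on a connected neighborhood of $0$, such that the coefficients of all $\lambda_\gamma$, $A_{ji}$ and $B_j$ lie in $\SO[1/q]$ on this neighborhood.
We may also assume that, where $q\neq0$, the relations \eqref{eqCK} hold in $\cL$ and one fixed coefficient of one $\lambda_\gamma$ has no zeros.
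For an operator $P=\sum P^\gamma(y,\partial')\partial''^\gamma$, put $\lambda(P)=\sum P^\gamma\lambda_\gamma$.
By analytic continuation, $\lambda(\partial''^\gamma P_i)=0$ on the whole neighborhood.
Thus $\lambda$ kills the left ideal generated by the $P_i$.

Choose $o\in E$ near which $q$ vanishes only on $E$, and translate the coordinates so that $o=0$.
Put $Y'=\{y''=0\}$ and $\bar\lambda(P)=\lambda(P)|_{y''=0}$.
Near $o$, the map $\bar\lambda$ induces a morphism $\cL/y''\cL\to\D_{Y'}$ on $Y'\setminus E$ which is nonzero at every point.
By \eqref{eqCK}, $Y'\setminus E$ is non-characteristic for $\cL$.

\emph{Step 2: the Cauchy datum.}
For small $\delta>0$, put
\begin{gather*}
W_\delta=\{y'\mid 0<|t|<\delta,\ |y_i-t|<\delta|t|\ \ (2\leq i\leq p)\},\\
\phi(y')=\exp\Big(\sum_{i\leq p}\exp(1/y_i)\Big).
\end{gather*}
We claim the following.
\begin{itemize}
\item[$(\ast)$] If $P\in\D_{Y'}(\ast E)_o$ is nonzero, then there is a ray $y'=ts$ $(t\downarrow0)$ in $W_\delta$ on which $P\phi$ is not bounded by any power of $1/t$.
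\end{itemize}
Indeed,
$$P\phi=\phi\cdot\sum_{|\alpha|\leq\mathrm{ord}\,P}c_\alpha(y')\exp\Big(\sum_i\alpha_i/y_i\Big)$$
with $c_\alpha\in\SO_{Y',o}[1/(y_1\cdots y_p)]$.
For $|\alpha|=\mathrm{ord}\,P$, the function $c_\alpha$ is the coefficient of $\partial'^\alpha$ in $P$ times $\prod(-y_i^{-2})^{\alpha_i}$.
So the $c_\alpha$ are not all zero.
Choose a real vector $s=(1,s_2,\dots,s_p)$ with $|s_i-1|<\delta$ such that the numbers $1/s_i$ are linearly independent over $\mathbb Q$ and some $c_\alpha(ts)$ is not identically zero.
On this ray one term of the sum dominates the others.
Hence $|P\phi|\geq t^{c}\exp\exp(1/t)$ for some $c$ and all small $t>0$, which proves $(\ast)$.

\emph{Step 3: the solution.}
Consider the formal series in $y''$
$$v=\sum_\gamma\big(\bar\lambda(\partial''^\gamma)\phi\big)(y')\,\frac{y''^\gamma}{\gamma!},$$
whose coefficients are holomorphic on $W_{4\delta}$.
For every operator $P$ we have
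\begin{equation}\label{eqtrace}
(Pv)|_{y''=0}=\bar\lambda(P)\phi .
\end{equation}
Taking $P=\partial''^\gamma P_i$, we see that $P_iv=0$.
In particular, $\mathbf v=(\partial^\alpha v)_{|\alpha|\leq\ell}$ is a formal solution of \eqref{eqCK}.

Let $k$ bound the pole orders of $A_{ji}$ and $B_j$ along $E$.
For $a\in W_\delta$, put $\rho=\delta|t(a)|$ and substitute $y'=a+\rho\xi$, $y''=\rho^{k+1}\zeta$.
The matrices of \eqref{eqCK} become $\rho^kA_{ji}$ and $\rho^{k+1}B_j$.
They are bounded on the unit polydisc in $(\xi,\zeta)$, uniformly in $a$.
Apply the linear Cauchy--Kovalevskaya theorem, with its majorant estimate, on each complex line through $0$ in the $\zeta$-space.
We get constants $\varepsilon,C>0$, independent of $a$, such that $\mathbf v$ converges for $|\xi|<1/4$, $|\zeta|<\varepsilon$ and satisfies there
$$|\mathbf v(\xi,\zeta)|\leq C\sup_{|\xi'|\leq1/2}|\mathbf v(\xi',0)| .$$
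Thus, for some $\varepsilon'>0$, the function $v$ is holomorphic on
$$U'=\{y\mid y'\in W_\delta,\ |y''|<\varepsilon'|t|^{k+1}\}.$$
Put $U=U'\cap\{|\arg(-t)|<\pi/4\}$.
Then $U\subset U'$ is a pair at $o$.
If $|\arg(-t(a))|<\pi/4$, then $\mathrm{Re}\,y_i<0$ for $|\xi|<1$ and $i\leq p$, so $|\phi|\leq\exp(p)$ there.
By Cauchy's inequalities, the initial values $\bar\lambda(\partial^\alpha)\phi$ are then bounded by a fixed power of $1/|t(a)|$.
This proves (a).

\emph{Step 4: proof of {\rm(b)}.}
All the functions $\partial''^\gamma Q_jv$ are tempered on $U'$.
On a ray as in $(\ast)$, the distance to $Y\setminus U'$ is at least a constant times $t^{k+1}$.
So \eqref{eqtrace} and $(\ast)$ give $\bar\lambda(\partial''^\gamma Q_j)=0$ for all $\gamma$ and $j$.
By analytic continuation, this holds on a neighborhood of $o$ which does not depend on $\gamma$.

Put $\cQ=\cL/\sum\D_YQ_j$.
We have shown that $\mathcal{H}om_{\D_{Y'}}(\cQ/y''\cQ,\D_{Y'})\neq0$ at all points of $Y'\setminus E$ near $o$.
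Non-characteristic restriction is exact and commutes with duality \cite[Ch.\:4]{Kas03}.
Hence $\mathcal{E}xt^{d-p}_{\D_Y}(\cQ,\D_Y)\neq0$ at these points.
Since $\mathcal{E}xt^i_{\D_Y}(\cQ,\D_Y)=0$ for $i<\mathrm{codim}\,\Char(\cQ)$, the dimension of $\cQ$ is $d+p$ there.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemirr}]
By the theorem of Kedlaya and Mochizuki \cite{Ked,Moc}, $\cV$ acquires a good formal structure at every point after a projective modification of a neighborhood of $o$.
See \cite[\S\:7.3]{DK16} for the local analytic statement.
The pulled back connection fails to be regular near some point over $o$.
After a ramification at this point we have coordinates in which $E_1=\{y_1\cdots y_l=0\}$, and an exponential factor
$$\varphi=a(y)y^{-\mu},\qquad a(0)\neq0,\quad 0\neq\mu\in\mathbb Z_{\geq0}^l .$$
A good formal decomposition lifts to a small multisector around any given direction (\cite{Moc}, \cite[Ch.\:12]{Sab}).
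On such a multisector there is therefore a solution whose values on a basis of $g^\ast\cV$ form a vector $\exp(\varphi)\mathbf b$, where $|\mathbf b|$ and $|\mathbf b|^{-1}$ have polynomial growth along $E_1$.

Let $U'$ be such a multisector around a direction $\theta$ with $\mathrm{Re}\big(a(0)\exp(-\sqrt{-1}\,\mu\cdot\theta)\big)=0$.
Near the origin, it contains a multisector $U$ on which $\mathrm{Re}\,\varphi<0$, and another one on which $\mathrm{Re}\,\varphi\geq c|y^{-\mu}|$ with $c>0$.
So $\exp(\varphi)\mathbf b$ is tempered on $U$ but not on $U'$.
Let $v$ be the value of the solution on the generator $1$.
Then $v$ and $\exp(\varphi)\mathbf b$ are obtained from each other by operators in $\D_{Y_1}(\ast E_1)$, so $v$ has the same two properties.
\end{proof}

\section{Proof of Theorem \ref{mainC} and a Corollary}\label{sec4}
We keep the notation $R=\D_{X,x}$.
Let $\BDCrh(R)\subset\BDC(R)$ consist of the complexes whose cohomology modules are germs of regular holonomic modules.
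Each $P\in\BDCrh(R)$ is the stalk of a regular holonomic complex $\cP$ near $x$.
As $\cP$ is locally perfect, morphisms $P\to\M_x$ are the same as germs of morphisms $\cP\to\M$.
We prove the following more precise form of Theorem \ref{mainC}.

\begin{proposition}\label{proplift}
Assume that $\M\in\BDC(\D_X)$ has the comparison property near $x$, and let $T\in\BDC(R^{\rm op})$.
Then each element of $H^j(T\Lt_R\M_x)$ comes from $H^j(T\Lt_RP)$ for some morphism $P\to\M_x$ with $P\in\BDCrh(R)$.
\end{proposition}

\begin{proof}
Put $M=\M_x$.
The morphisms $M\to M'$ with cone in $\BDCrh(R)$ form an essentially small filtrant category, as in any Verdier localization.
So
$$\Phi^j(T)=\varinjlim_{M\to M'}H^j(T\Lt_RM')$$
is a cohomological functor of $T$.
We have to show that it vanishes.

\emph{Step 1: $\Phi^j(T)=0$ if $T$ is a regular holonomic right module.}
The complex $T^\ast=\rHom_{R^{\rm op}}(T,R)$ lies in $\BDCrh(R)$.
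A class in $H^j(T\Lt_RM')$ is a morphism $T^\ast[-j]\to M'$, and it becomes zero in the cone of this morphism.

\emph{Step 2: there is $j_0$ such that $\Phi^j$ vanishes on all modules for $j<j_0$.}
Let $M\in\bfD^{\geq b}$, and let $P\to M$ be a morphism with $P\in\BDCrh(R)$.
It factors through $\tau^{\geq b}P$.
It then factors through the cone $P'$ of $Z[-b]\to\tau^{\geq b}P$, where $Z=\ker(H^bP\to H^bM)$.
The cone of $P'\to M$ lies in $\bfD^{\geq b}$.
Thus every $M\to M'$ maps to one with $M'\in\bfD^{\geq b}$.
The claim follows, since $R$ has finite global dimension.

\emph{Step 3: a minimal module.}
Suppose that $\Phi\neq0$.
By Step 2, there is a least $a$ such that $\Phi^a$ is nonzero on some right module.
Then $\Phi^a$ is left exact on modules, and $\Phi^a(T)=\Phi^a(H^0T)$ for every bounded $T\in\bfD^{\geq0}$.
Since Tor commutes with filtrant inductive limits, $\Phi^a(N)\neq0$ for some finitely generated $N$.
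As $R$ is noetherian, we may replace $N$ by a quotient and assume that $\Phi^a$ vanishes on all proper quotients of $N$.
By left exactness, $\Phi^a(N')\simeq\Phi^a(N)\neq0$ for every nonzero submodule $N'$.
By Step 1, no such $N'$ is regular holonomic.

Take $N'$, a test and $u$ as in Proposition \ref{keyprop}.
The map $N'\oplus A^\rmt_{U'}\to A^\rmt_U$ is injective.
Hence
\begin{equation}\label{eqinj}
\Phi^a(N')\oplus\Phi^a(T^\rmt_{U'})\to\Phi^a(T^\rmt_U)\quad\text{is injective.}
\end{equation}

\emph{Step 4: the contradiction.}
Represent a nonzero element of $\Phi^a(N')$ by a class $c\in H^a(N'\Lt_RM')$.
Here $M'=\M'_x$, where $\M'$ is the cone of a morphism $\cP\to\M$ near $x$ with $\cP$ regular holonomic.
So $\M'$ has the comparison property, and by Lemma \ref{lempull} the same is true of $\mathrm{D}f^\ast\M'$.
Put $F'=\DR_Y(\mathrm{D}f^\ast\M')$.
For $W=U,U'$ there are natural morphisms
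$$T^\rmt_W\Lt_RM'\to T_W\Lt_RM'\to\rhom(\CC_W,F')_o ,$$
compatible with the restriction from $U'$ to $U$.
Their composite is an isomorphism by \eqref{eqtest}.

The map $u$ gives morphisms $N'\to T^\rmt_U$ and $N'\to T_{U'}$ which agree in $T_U$.
Therefore the image of $c$ in
$$H^a(T^\rmt_U\Lt_RM')\simeq H^a\rhom(\CC_U,F')_o$$
is the restriction of a class in $H^a\rhom(\CC_{U'},F')_o\simeq H^a(T^\rmt_{U'}\Lt_RM')$.
This contradicts \eqref{eqinj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
Take $T=R$ in Proposition \ref{proplift}.
Each element of $H^j(\M)_x$ lies in the image of a regular holonomic module $H^j(P)$.
Regular holonomic modules are stable under finite sums and subquotients, and the theorem follows.
\end{proof}

\begin{corollary}\label{corcons}
If $\M\in\BDC(\D_X)$ has the comparison property and $\DR(\M)\simeq0$, then $\M\simeq0$.
In particular, the functor $\DRt_X\colon\BDC(\D_X)\to\BDC(\I\CC_X)$ is conservative.
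\end{corollary}

\begin{proof}
Each element of $H^j(\M)_x$ comes from a germ of a morphism $\cP\to\M$ with $\cP$ regular holonomic.
By \eqref{eqhom}, this morphism is zero.
For the second assertion, apply the first to a cone.
\end{proof}

\section{Proofs of Theorems \ref{mainA} and \ref{mainB}}\label{sec5}
In this section we put $F=\DR(\M)$.
By Proposition \ref{proplift} and \eqref{eqtest}, we have the following factorization property.

\begin{lemma}\label{lemfactor}
Assume that $\M$ has the comparison property near $x$.
Then any morphism $G\to F$ with $G$ $\RR$-constructible factors, near $x$, through $\DR(g)$ for some morphism $g\colon\cP\to\M$ with $\cP$ a regular holonomic complex. \qed
\end{lemma}

\begin{proof}[Proof of Theorem \ref{mainA}]
(i) $\Rightarrow$ (iv) is part of (F4).
If (iv) holds, then $F$ is $\RR$-constructible by (F1) and Lemma \ref{lemretract}.
Complexes of ordinary sheaves are regular \cite[Prop.\:4.10]{KS03}, so (ii) follows.
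Clearly (ii) implies (iii).

Assume (iii), and work near a point $x$.
By Lemma \ref{lemreg}, $\M$ has the comparison property and $F$ is $\RR$-constructible.
Lemma \ref{lemfactor}, applied to $\mathrm{id}_F$, gives $g\colon\cP\to\M$ and $s\colon F\to\DR(\cP)$ with $\DR(g)\circ s=\mathrm{id}_F$.
Thus $F$ is a direct summand of $\DR(\cP)$, and so it is $\CC$-constructible.
By the regular Riemann--Hilbert correspondence, $s$ is the image under $\DR$ of a morphism $s'\colon\cP'\to\cP$ of regular holonomic complexes.
The cone of $g\circ s'\colon\cP'\to\M$ has the comparison property, and its de Rham complex is zero.
By Corollary \ref{corcons}, $\M\simeq\cP'$ near $x$.
\end{proof}

For Theorem \ref{mainB} we recall the Morse groups; see \cite[\S\S\:8.6, 10.3, 11.3]{KS90}.
Let $\Lambda'$ be a closed conic complex Lagrangian subvariety, and let $\xi\in\Lambda'$ be a general point, lying over $x'$.
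Take a holomorphic function $\psi$ with $\psi(x')=0$ such that the graph of $d\psi$ meets $\Lambda'$ transversally at $\xi$, and put
$$\mu_\xi(G)=(\bfR\Gamma_{\{\mathrm{Re}\,\psi\geq0\}}G)_{x'} .$$
This vanishes if $\xi\notin\MS(G)$.
For a holonomic module $\N$ with $\Char(\N)\subset\Lambda'$, the complex $\mu_\xi\DR(\N)$ is concentrated in degree $0$, and it is nonzero exactly when $\xi\in\Char(\N)$.
In particular, $\mu_\xi\DR$ is exact on such modules.

\begin{proof}[Proof of Theorem \ref{mainB}]
Assume (ii).
Regularity along $\Lambda$ is stable under cones \cite[Prop.\:4.10]{KS03}.
So we may suppose that $\M|_B$ is a filtrant union of regular holonomic modules $\N_i$ with $\Char(\N_i)\subset\Lambda$.
By (F1) and (F4), the morphism $\indlim J(\DR(\N_i))\to J(\DRt(\M|_B))$ induces isomorphisms on cohomology.
It is therefore an isomorphism \cite[\S\:3]{KS03}.
Since $\MS(\DR(\N_i))=\Char(\N_i)$, we obtain (i).

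Now assume (i).
By Lemma \ref{lemreg}, we may shrink $X$ so that $\M$ has the comparison property, $\MS(F)\subset\Lambda$, and $F$ is weakly constructible for a triangulation $\cT$.
The set $\Lambda_1=\bigcup_{\sigma\in\cT}\MS(\CC_\sigma)$ is closed, conic, subanalytic and isotropic.
Let $N$ run over the finitely generated submodules of the modules $H^j(\M)_x$.
They are regular holonomic by Theorem \ref{mainC}.

\emph{Step 1: $\Char(N)\subset\Lambda_1$ as germs over $x$.}
Choose a regular holonomic complex $\cP$ and $g\colon\cP\to\M$ near $x$ such that $N$ lies in the image of $H^j(g)$.
The object $F$ is represented by a bounded complex of weakly $\cT$-constructible sheaves \cite[Thm.\:8.1.10]{KS90}.
This complex is the filtrant union of its subcomplexes with finite-dimensional stalks.
By Lemma \ref{lemtri}, $\DR(g)$ factors near $x$ through one such subcomplex $G$.
Note that $\MS(G)\subset\Lambda_1$.
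By Lemma \ref{lemfactor}, $G\to F$ factors in turn through $\DR(g')$ for some $g'\colon\cP'\to\M$.
By \eqref{eqhom}, we get $g=g'\circ e$ for a morphism $e\colon\cP\to\cP'$ such that $\DR(e)$ factors through $G$.

Let $\xi\notin\Lambda_1$ be a general point of $\Char(\cP)\cup\Char(\cP')$.
Then $\mu_\xi\DR(e)=0$.
By exactness, $\xi$ is not in the characteristic variety of the image of $H^j(e)$.
As $\Lambda_1$ is closed, this variety is contained in $\Lambda_1$.
The claim follows, because $N$ is a subquotient of that image.

\emph{Step 2: a common complex stratification.}
Choose a subanalytic stratification such that $\Lambda_1$ lies in the union of the conormal bundles of its strata.
Let $Z$ be an irreducible complex analytic germ at $x$ with $T^\ast_ZX\subset\Lambda_1$.
Some stratum $S$ contains an open subset $Z_0$ of $Z_{\rm reg}$ with $x\in\overline{Z_0}$.
Over $Z_0$ we have $T^\ast_ZX\subset T^\ast_SX$, so $Z_0$ is open in $S$.
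By analytic continuation, $Z$ contains one of the finitely many local connected components of $S$ at $x$, and it is the smallest complex analytic germ which does so.
Hence there are only finitely many such $Z$.

By Step 1, there is thus one complex analytic $\mu$-stratification $\cW$ of a neighborhood of $x$ for which all the germs $\DR(N)$ are constructible.
We shrink $X$ and refine $\cT$ so that it is compatible with $\cW$ and has $x$ as a vertex.
Let $B$ be the open star of $x$.

\emph{Step 3: extension to $B$.}
The simplicial contractions of $B$ toward $x$ map each simplex into itself, and hence each stratum of $\cW$ into itself.
So every germ at $x$ of a $\cW$-constructible perverse sheaf extends to such a sheaf on $B$.
Moreover, if $G$ is $\cT$-constructible and $G'$ is weakly $\cT$-constructible on $B$, then
\begin{equation}\label{eqstar}
\rHom(G,G')\simeq\rhom(G,G')_x .
\end{equation}
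By the Riemann--Hilbert correspondence, each $N$ extends to a regular holonomic $\D_B$-module $\widetilde N$ with $\cW$-constructible de Rham complex, and $N\mapsto\widetilde N$ is an exact functor.
Put $\mathcal H_j=\varinjlim\widetilde N$, where $N\subset H^j(\M)_x$.
By (F1), (F4) and Lemma \ref{lemtri}, $\mathcal H_j$ has the comparison property and $\DR(\mathcal H_j)$ is weakly $\cT$-constructible.

We prove the following claim by descending induction on $a$.
\begin{quote}
Let $\cK\in\BDC(\D_B)$ have the comparison property.
Assume that $\DR(\cK)$ is weakly $\cT$-constructible and that $\cK_x\simeq\tau^{\geq a}\M_x$.
Then $H^j(\cK)\simeq\mathcal H_j$ for $j\geq a$, and $H^j(\cK)=0$ for $j<a$.
\end{quote}
For large $a$ we have $\cK_x\simeq0$.
Then \eqref{eqtest} and \eqref{eqstar}, with $G=\CC_{U(\sigma)}$, show that $\DR(\cK)$ vanishes on every simplex $\sigma\subset B$.
So $\cK\simeq0$ by Corollary \ref{corcons}.

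In general, \eqref{eqhom} and \eqref{eqstar} give $\rHom_{\D_B}(\widetilde N,\cK)\simeq\rHom_R(N,\cK_x)$, and these complexes lie in $\bfD^{\geq a}$.
Passing to the derived projective limit over $N\subset H^a(\M)_x$, we get in the lowest degree
$$\Hom(\mathcal H_a[-a],\cK)\simeq\varprojlim_N\Hom_R(N,H^a(\M)_x).$$
The inclusions thus define a morphism $\mathcal H_a[-a]\to\cK$.
Its cone satisfies the hypotheses of the claim with $a+1$ in place of $a$, and the long exact sequence completes the induction.
For $\cK=\M|_B$ and $a\ll0$, we obtain $H^j(\M)|_B\simeq\mathcal H_j$ for all $j$.

\emph{Step 4: $\Char(\widetilde N)\subset\Lambda$.}
Let $\xi$ be a general point, over $B$, of the union of the conormal bundles of $\cW$.
By \eqref{eqtest}, $\mu_\xi\DR(\mathcal H_j)$ is the inductive limit of the spaces $\mu_\xi\DR(\widetilde N)$, and the transition maps are injective.
It is concentrated in degree $0$ for each $j$, so it equals $H^j\mu_\xi(F)$.
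If $\xi\notin\Lambda$, this space is zero, and $\xi\notin\Char(\widetilde N)$ for all $N$.
Since $\Lambda$ is closed, (ii) follows.
\end{proof}

\section{Applications and Examples}\label{sec6}
Theorem \ref{mainA} shows that the regular Riemann--Hilbert correspondence cannot be enlarged by means of $\DRt_X$ as long as the target consists of ordinary sheaves.

\begin{corollary}
Let $F\in\BDC(\CC_X)$.
There is $\M\in\BDC(\D_X)$ with $\DRt_X(\M)\simeq\iota_XF$ if and only if $F$ is $\CC$-constructible.
In this case $\M$ is regular holonomic, and it is unique up to isomorphism.
\end{corollary}

\begin{proof}
The unit $\mathrm{id}\to\iota\alpha$ is an isomorphism on the essential image of $\iota$.
So such an $\M$ satisfies condition (iv) of Theorem \ref{mainA}, and the regular Riemann--Hilbert correspondence gives the rest.
\end{proof}

For coherent complexes, Theorem \ref{mainC} gives a converse of Kashiwara's comparison theorem in which holonomicity is not assumed.

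\begin{corollary}
A complex $\M\in\BDC_{\rm coh}(\D_X)$ is regular holonomic if and only if
$\rhom(G,\Sol^\rmt_X(\M))\to\rhom(G,\Sol_X(\M))$ is an isomorphism for all $G\in\BDC_{\RRc}(\CC_X)$.
\end{corollary}

\begin{proof}
Apply (F4) and Theorem \ref{mainC} to $\mathbb D\M$.
\end{proof}

The following examples, on $X=\CC$, explain the form of Theorem \ref{mainA}.

\begin{example}
Let $\M$ be an infinite direct sum of copies of $\SO_X$.
Then $\DRt_X(\M)$ is regular along the zero section, but $\M$ is not coherent.
So the finiteness of the stalks is needed in (ii) and (iii).
\end{example}

\begin{example}\label{exInf}
Let $\M=H^1_{\{0\}}(\SO_X)$ be the module of singular parts at $0$, essential singularities included.
It is not coherent.
We have $\DR_X(\M)\simeq\CC_{\{0\}}$, and the micro-support of $\DRt_X(\M)$ lies in $T^\ast_{\{0\}}X$.
So regularity is needed in (ii), even to obtain coherence.
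Since every object is regular along $T^\ast X$, isotropy is needed in (iii).
The quotient of $\M$ by the meromorphic singular parts is nonzero and has zero de Rham complex.
Thus $\DR_X$, unlike $\DRt_X$, is not conservative.
\end{example}

\begin{example}\label{exSol}
Let $j\colon V=X\setminus\{0\}\hookrightarrow X$, and let $\M=j_!\SO_V$ be the extension by zero.
Since $\beta_X\CC_V\simeq\bfR j_{!!}\CC_V$, we have
$$\Sol^\rmt_X(\M)\simeq\bfR\mathcal{I}hom(\beta_X\CC_V,\CC_X)\simeq\iota_X\bfR j_\ast\CC_V .$$
This is an ordinary $\CC$-constructible complex, although $\M$ is not coherent.
\end{example}

\begin{remark}
By Lemma \ref{lemreg}, the conditions of Theorem \ref{mainB} imply the comparison property near $x$.
From the comparison property alone we have obtained the statement on stalks in Theorem \ref{mainC}.
We do not know whether this property also implies the conditions of Theorem \ref{mainB} for some $\Lambda$.
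\end{remark}

\begin{thebibliography}{Kas03}
\bibitem[Bj\"o93]{Bjo93}
Jan-Erik Bj\"ork,
Analytic $\D$-modules and applications,
Mathematics and its Applications, {\bf 247}, Kluwer, 1993.

\bibitem[DK16]{DK16}
Andrea D'Agnolo, Masaki Kashiwara,
Riemann--Hilbert correspondence for holonomic $\D$-modules,
Publ. Math. Inst. Hautes \'Etudes Sci., {\bf 123}, 69--197, 2016.

\bibitem[IS]{IS}
Yohei Ito, Ryosuke Sakamoto,
Regularity criteria for ind-sheaves,
arXiv:2611.34231, 2026.

\bibitem[Kas84]{Kas84}
Masaki Kashiwara,
The Riemann--Hilbert problem for holonomic systems,
Publ. Res. Inst. Math. Sci., {\bf 20}, 319--365, 1984.

\bibitem[Kas03]{Kas03}
Masaki Kashiwara,
$D$-modules and microlocal calculus,
Translations of Mathematical Monographs, {\bf 217}, Amer. Math. Soc., 2003.

\bibitem[KS90]{KS90}
Masaki Kashiwara, Pierre Schapira,
Sheaves on manifolds,
Grundlehren der Mathematischen Wissenschaften, {\bf 292}, Springer, 1990.

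\bibitem[KS01]{KS01}
Masaki Kashiwara, Pierre Schapira,
Ind-sheaves,
Ast\'erisque, {\bf 271}, 2001.

\bibitem[KS03]{KS03}
Masaki Kashiwara, Pierre Schapira,
Microlocal study of ind-sheaves I: micro-support and regularity,
Ast\'erisque, {\bf 284}, 143--164, 2003.

\bibitem[KS16]{KS16}
Masaki Kashiwara, Pierre Schapira,
Regular and irregular holonomic $\D$-modules,
London Math. Soc. Lecture Note Series, {\bf 433}, Cambridge University Press, 2016.

\bibitem[Ked]{Ked}
Kiran S. Kedlaya,
Good formal structures for flat meromorphic connections, II: excellent schemes,
J. Amer. Math. Soc., {\bf 24}, 183--229, 2011.

\bibitem[Mar]{Mar}
Ana Rita Martins,
Temperate holomorphic solutions and regularity of holonomic $\D$-modules on curves,
Rend. Semin. Mat. Univ. Padova, {\bf 118}, 35--48, 2007.

\bibitem[Moc]{Moc}
Takuro Mochizuki,
Wild harmonic bundles and wild pure twistor $D$-modules,
Ast\'erisque, {\bf 340}, 2011.

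\bibitem[PPR]{PPR}
Dmitrii Pavlov, Gleb Pogudin, Yury Razmyslov,
From algebra to analysis: new proofs of theorems by Ritt and Seidenberg,
Proc. Amer. Math. Soc., {\bf 150}, 5085--5095, 2022.

\bibitem[Sab]{Sab}
Claude Sabbah,
Introduction to Stokes structures,
Lecture Notes in Mathematics, {\bf 2060}, Springer, 2013.

\bibitem[Sei]{Sei}
Abraham Seidenberg,
Abstract differential algebra and the analytic case,
Proc. Amer. Math. Soc., {\bf 9}, 159--164, 1958.
\end{thebibliography}
\end{document}
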